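\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\D{\mathcal{E}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title[Switches over rook placements]{On the mixing time of switches over
rook placements of skew Ferrers boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the switch chain of Diaconis, Graham and Holmes on the rook
placements of any skew Ferrers board with $n$ rows, or equivalently on the
perfect matchings of any monotone bipartite graph, mixes in
$n^2(\log n)^{O(1)}$ steps. This determines the worst-case mixing time up
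to logarithmic factors. The previous bound was $O(n^7\log n)$.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}
Let $a_1\le\cdots\le a_n$ and $b_1\le\cdots\le b_n$ be elements of
$[n]:=\{1,\ldots,n\}$, and let $T=\{(x,y): a_x\le y\le b_x\}$. A
\emph{placement} of $T$ is a permutation $\pi$ of $[n]$ whose
\emph{rooks} $(x,\pi(x))$ all lie in $T$. If the set $\Omega$ of
placements is nonempty, we call $T$ a \emph{skew Ferrers board}, or simply
a \emph{board}, of size $n$. Boards are the biadjacency matrices of the
\emph{monotone} (or bipartite permutation) graphs that have a perfect
matching, and placements are the perfect matchings.

To \emph{switch} two cells $(x,y)$ and $(x',y')$ is to replace them by
$(x,y')$ and $(x',y)$. A step of the \emph{switch chain} picks two rows
independently and uniformly, and switches their rooks if the result is a
placement. For instance, the board with rows $[1,2],[1,3],[2,3]$ has the
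three placements $213$, $123$, $132$, which the switches join in a path.

Diaconis, Graham and Holmes \cite{DGH} proposed this chain for
permutation tests with truncated data, and conjectured that it converges
rapidly. Matthews \cite{Ma} and Blumberg \cite{Bl1} found that it can be
exponentially slow when the intervals $[a_x,b_x]$ are not monotone. In the
monotone case, Dyer, Jerrum and M\"uller \cite{DJM} proved that
$O(n^7\log n)$ steps suffice, whereas simple examples need order
$n^2\log n$ steps. More is known for special boards. The chain on Ferrers
boards was diagonalized by Hanlon \cite{Ha}, cutoff for some of these
boards was studied by Blumberg \cite{Bl2}, and Kortchemski, Bu\v{s}i\'c and
Massouli\'e \cite{KBM} proved cutoff for a projection of the chain when
the rows and columns have a fixed number of types. For general boards, to
our knowledge, the exponent of $n$ was known only to lie between $2$ and
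$7$. We prove that it is $2$.

\subsection{The main result}
Let $\mu$ be the uniform measure on $\Omega$ and $\E$ its expectation.
Write $\sigma\sim\pi$ if the placements $\sigma$ and $\pi$ differ by a
switch. For $f:\Omega\to[0,\infty)$, set
\[
\Ent f=\E[f\log f]-\E f\log\E f,\qquad
\D(f)=\E\sum_{\sigma\sim\pi}\bigl(\sqrt{f(\pi)}-\sqrt{f(\sigma)}\bigr)^2 .
\]
Our main result is a logarithmic Sobolev inequality.

\begin{thm}\label{thm:lsi}
There is an absolute constant $C$ such that, for any board of size
$n\ge2$ and any $f:\Omega\to[0,\infty)$,
\[
\Ent f\le C(\log n)^C\,\D(f).
\]
\end{thm}

Let $t_{\rm mix}(\varepsilon)$ be the number of steps needed, from the
worst initial placement, to come within total variation distance
$\varepsilon$ of $\mu$.

\begin{thm}\label{thm:mix}
There are absolute constants $C,c>0$ such that, for any board of size
$n\ge2$ and any $\varepsilon\le1/4$,
\[
t_{\rm mix}(\varepsilon)\le Cn^2(\log n)^C\log(1/\varepsilon),
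\]
while some board of size $n$ has $t_{\rm mix}(1/4)\ge cn^2\log n$.
\end{thm}

Our constant $C$ is large. We do not prove that a single logarithm
suffices.

The proof is an induction which combines the conditioning method of Lee
and Yau \cite{LY} with a two-block factorization of entropy in the manner
of Cesi \cite{Ce}. As in Chen et al.\ \cite{CFJ}, the entropy of a single
coordinate is bounded by routing a coupling along paths. These paths use
the complementary encoding of Jerrum and Sinclair \cite{JS} and the
mountain climbing idea of \cite{DJM}. Our main new tool is a family of
involutions on pairs of placements, built from loop erasure \cite{La},
which resample a rook while moving few others.

Section~2 deduces Theorem~\ref{thm:lsi} from two propositions, which are
proved in Sections~3 and~4. Theorem~\ref{thm:mix} is derived in
Section~5, and Section~6 discusses the remaining logarithmic factors.

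\section{Proof of Theorem~\ref{thm:lsi}}

\subsection{Notations}
Rows and columns are called \emph{lines}. We also regard them as the
vertices of a bipartite graph whose edges are the cells. The class of
boards is closed under transposition, under the half-turn, and under
deleting the lines of some rooks of a placement. In particular, $\mu$
conditioned on some rooks is the uniform measure for a smaller board.

Two cells $(x,y)$, $(x',y')$ with $x<x'$ and $y>y'$ are \emph{inverted}.
Switching inverted cells of $T$ always gives cells of $T$. Hence the
identity is a placement and the chain is irreducible. So it is enough to
prove both theorems for large $n$. Note also that a rook $(x,y)$ with
$y>x$ is inverted with at least $y-x$ rooks in later rows, and
symmetrically if $y<x$.

An interval $[s,t]$ is an \emph{upper gap} if $(s,t)\notin T$, and a
\emph{lower gap} if $(t,s)\notin T$. An interval $I$ which is not a gap
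satisfies $I\times I\subseteq T$ and is called \emph{free}. Let $\tau(T)$
be the largest number of pairwise disjoint gaps.

From now on $n$ is large, $\lambda=\lceil\log_2n\rceil$, and $T$ has size
$m\le n$. We write $A\lesssim B$ if $A\le\lambda^CB$, and $\eta$ stands
for any quantity bounded by $n^C2^{-\lambda^3}$. The letters $C$ and $c$,
when used as constants, are absolute and positive and may change from
line to line. A \emph{density} is a function $f\ge0$ with $\E f=1$. Any
density satisfies $\D(f)\le n^2$.

\subsection{Few gaps and many gaps}
The induction rests on the following two results.

\begin{prop}\label{prop:few}
There is $\Lambda\lesssim1$ such that, if $\tau(T)\le\lambda^{14}$, any
density $f$ satisfies
\[
\sum_{x=1}^m\Ent\E[f\mid\pi(x)]\le\Ent f+\Lambda\D(f)+\eta .
\]
\end{prop}

\begin{prop}\label{prop:many}
Let $1\le k<l<m$ and suppose that $(k,l]$ contains $\lambda^8$ disjoint
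upper gaps. Let $X$ be the set of rooks in the rows $\le k$, and $Y$ the
set of rooks in the columns $>l$. Then the joint law of $X$ and $Y$ under
$\mu$ is pointwise at most $1+\eta$ times the product of their laws.
\end{prop}

We also need a supply of rooks with which a rook far below the diagonal
can be switched.

\begin{lem}\label{lem:help}
Suppose that $(p,p']$ contains $\lambda M$ disjoint upper gaps, where
$M\ge4$. Then there are $s\ge1$ and $I\subseteq(p,p']$ such that, in any
placement,
\begin{itemize}
\item[(i)] at least $(M-3)s$ rooks have their row in $I$ and their column
$>p$;
\item[(ii)] for each $i\in I$, at most $3s$ rooks have their row $>i$ and
their column $\le b_i$.
\end{itemize}
\end{lem}

\begin{proof}
The number of rooks in (ii) is exactly $b_i-i$. For some power of two
$s$, there are $M$ gaps whose left ends $i_1<\cdots<i_M$ satisfy
$s\le b_{i_t}-i_t+1<2s$. These ends are more than $s$ apart. Take
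$I=\bigcup_{t\ge2}(i_t-s,i_t]$. Then $|I|=(M-1)s$, and $b_i-i\le3s$ on
$I$. Fewer than $2s$ rooks have row $>i_1$ and column $\le p$, which
gives (i).
\end{proof}

\subsection{The induction}
Put $\epsilon=1/\lambda$ and
\[
A_m=\Lambda(1+\epsilon)^{2\lfloor\log_2m\rfloor},\qquad
D_m=\eta_0\,m^2n^{2\lfloor\log_2m\rfloor},
\]
where $\eta_0=n^{C}2^{-\lambda^3}$ with $C$ large enough. Note that
$A_m\le e^2\Lambda$. We show by induction on $m$ that
\begin{equation}\label{eq:def}
\Ent f\le A_m\D(f)+D_m\E f .
\end{equation}
The case $m=1$ is trivial, and we may assume that $f$ is a density.

Suppose first that $\tau(T)\le\lambda^{14}$. For each row $x$, we have
\[
\Ent f=\E\Ent(f\mid\pi(x))+\Ent\E[f\mid\pi(x)].
\]
Sum over $x$. Since a switch avoids $m-2$ rows, the induction hypothesis
and Proposition~\ref{prop:few} give
\[
(m-1)\Ent f\le\bigl((m-2)A_{m-1}+\Lambda\bigr)\D(f)+mD_{m-1}+\eta,
\]
which implies \eqref{eq:def}.

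Suppose now that $\tau(T)>\lambda^{14}$. After a half-turn and a
transposition if necessary, we can find
\[
1\le k_1<l_1<k_2<l_2<\cdots<k_{\lambda^5+1}\le m/2
\]
such that each of $(k_t,l_t]$ and $(l_t,k_{t+1}]$ contains $\lambda^8$
disjoint upper gaps. Let $E_t$ be the part of $\D(f)$ due to the switches
that involve a row $\le k_t$. Since $0\le E_t\le n^2$, some
$t\le\lambda^5$ satisfies
\begin{equation}\label{eq:slow}
E_{t+1}\le(1+\epsilon)E_t+2^{-\lambda^3}.
\end{equation}
Define $X$ and $Y$ with $k=k_t$ and $l=l_t$. By
Proposition~\ref{prop:many} and the nonnegativity of the mutual
information of $X$ and $Y$ under $f\mu$,
\[
\Ent\E[f\mid X]+\Ent\E[f\mid Y]\le\Ent\E[f\mid X,Y]+\eta\le\Ent f+\eta .
\]
By the chain rule, it follows that
\begin{equation}\label{eq:two}
\Ent f\le\E\Ent(f\mid X)+\E\Ent(f\mid Y)+\eta .
\end{equation}

The switches that fix $X$ contribute $\D(f)-E_t$ to $\D(f)$. We claim
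that those fixing $Y$ contribute at most $(1+\epsilon)E_{t+1}$. Such a
switch is counted in $E_{t+1}$ unless its rooks $(x,y)$, $(x',y')$ have
$y,y'\le l_t$ and $k_{t+1}<x<x'$. Apply Lemma~\ref{lem:help} to
$(l_t,k_{t+1}]$ with $M=\lambda^7$. Each rook $(i,j)$ given by (i) is
inverted with both $(x,y)$ and $(x',y')$. So the switch is the product of
three legal switches, on the rows $\{i,x\}$, $\{i,x'\}$ and $\{i,x\}$,
all of which are counted in $E_{t+1}$. Given one of them and its position
in the product, the third rook has at most $3s$ possibilities by (ii).
Averaging over $(i,j)$ and using the Cauchy--Schwarz inequality, we find
that the switches in question contribute at most
$27E_{t+1}/(M-3)\le\epsilon E_{t+1}$. This proves the claim.

Conditioning on $Y$ leaves a board of size $l_t\le m/2$. Thus
\eqref{eq:two} gives
\[
\Ent f\le A_m(\D(f)-E_t)+A_{\lfloor m/2\rfloor}(1+\epsilon)E_{t+1}
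+D_{m-1}+D_{\lfloor m/2\rfloor}+\eta,
\]
and \eqref{eq:def} follows from \eqref{eq:slow}.

It remains to remove the term $D_n=2^{-\lambda^3+O(\lambda^2)}$. Let
$g=\sqrt f$, let $g_0$ be a median of $g$, and let $h=(g-g_0)^{\pm}$. The
support of $h$ has measure at most $1/2$, so
$\Ent h^2\ge(\log2)\,\E h^2$. Then \eqref{eq:def} yields
$\E h^2\le2A_n\D(h^2)$, and adding the two signs gives
$\Var g\le2A_n\D(f)$. By Rothaus' inequality \cite{Ro},
\[
\Ent g^2\le\Ent (g-\E g)^2+2\Var g .
\]
One more use of \eqref{eq:def} gives $\Ent f\le7A_n\D(f)$, which proves
Theorem~\ref{thm:lsi}.\qed

\section{Boards with few gaps}

We prove Proposition~\ref{prop:few}. Throughout this section
$\tau=\tau(T)\le\lambda^{14}$, $f$ is a density and $\nu=f\mu$. We work
with pairs $(\pi,\pi')$ of placements. The symbol $\E$ refers to
$\mu\otimes\mu$, and $\E_\nu$ to $\nu\otimes\mu$. The rooks of $\pi$ are
\emph{red} and those of $\pi'$ are \emph{blue}. Their union is a
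multigraph $\Gamma=\pi+\pi'$ made of alternating cycles.

\subsection{Probabilities of cells}

\begin{lem}\label{lem:rare}
A cell that belongs to some placement is occupied with probability at
least $n^{-C(\tau+1)}$ under $\mu$.
\end{lem}

\begin{proof}
Let $(x,y)\in\pi_0$ and let $\pi$ be any placement. Put $I_0=\{y\}$, and
let $I_{t+1}$ be the set of columns adjacent to the rows $\pi^{-1}(I_t)$.
These are increasing intervals. Suppose that
$I_t=[l,r]\ne I_{t+1}=[l',r']$. The set $\pi^{-1}(I_t)$ either equals
$[l,r]$ or contains a row outside it. Hence
$r'\ge\max(r+1,b_r)$ or $l'\le\min(l-1,a_l)$. Two such moves of the same
end span a gap, so the sequence stops at some $I$ within $6\tau+6$ steps.

Every placement maps $\pi^{-1}(I)$ onto $I$. Applying this to $\pi_0$, we
get $\pi(x)\in I$. A shortest alternating path from $y$ to $\pi(x)$
therefore turns $\pi$ into a placement containing $(x,y)$, by a cyclic
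permutation of at most $6\tau+7$ rows. This map is at most
$n^{C(\tau+1)}$ to one.
\end{proof}

\subsection{Bundles}
Let $u_x=b_x-x+1$ and $v_x=x-a_x+1$, and put $R=\lambda^3$ and
$\delta=10^{-4}/R$. We partition the rows, and also the columns, into
intervals called \emph{bundles}. A cell is \emph{smooth} if the product
of the bundles of its two lines is contained in $T$, and \emph{rough}
otherwise.

\begin{lem}\label{lem:bundle}
One can choose $V\lesssim1$ bundles so that the following statements and
their transposes hold.
\begin{itemize}
\item[(i)] On a row bundle $B$ with $|B|>1$, each of $u$ and $v$ varies
by a factor at most $2$, and $|B|\le\delta\min(u_x,v_x)$.
\item[(ii)] The rough cells of row $x$ are among its last $\delta u_x$
cells and its first $\delta v_x$ cells.
\end{itemize}
\end{lem}

\begin{proof}
Either $b_x=m$ or $[x,x+u_x]$ is a gap. So at most $(\tau+1)(s+1)$ rows
have $u_x\le s$, and $\sum_x1/u_x\lesssim1$. As $u_{x+1}\ge u_x-1$, the
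total variation of $\log u$ is also $\lesssim1$. The same holds for $v$.
Put $\gamma=\delta/100$ and
\[
\Phi(x)=\sum_{z<x}\Bigl(\frac1{u_z}+\frac1{v_z}
+\Bigl|\log\frac{u_{z+1}}{u_z}\Bigr|+\Bigl|\log\frac{v_{z+1}}{v_z}\Bigr|\Bigr).
\]
The row bundles are the level sets of $\lfloor\Phi/\gamma\rfloor$, and
the column bundles are defined by transposition. For $x,x'$ in one
bundle, $|x-x'|$ and $|u_x-u_{x'}|$ are at most $2\gamma u_{x'}$, and
similarly for $v$. This gives (i).

Let $(x,y)$ be rough. By symmetry we may assume that $y'>b_{x'}$ for some
$x'$ and $y'$ in the bundles of $x$ and $y$. Column $y'$ starts below row
$x'$, so $y'-y\le2\gamma(y'-x')$. Also
$y\le b_x\le b_{x'}+4\gamma u_{x'}$. Hence $y'-x'\le2u_{x'}$, and
\[
b_x-y+1\le(b_x-b_{x'})+(y'-y)\le8\gamma u_{x'}\le\delta u_x.\qedhere
\]
\end{proof}

A bundle $B$ is \emph{small} if $|B|\le1/\delta$. It is \emph{spoiled} by
a placement if it is not small and more than $|B|/10$ of its lines carry
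rough rooks.

\begin{lem}\label{lem:spoil}
For any bundle $B$, we have
$\nu(B\text{ is spoiled})\le C\D(f)/|B|+\eta$.
\end{lem}

\begin{proof}
Let $B$ be a row bundle which is not small, and let $u=\min_Bu_x$. Let
$U$ consist of the last $\lfloor\delta u_x\rfloor$ cells of each row
$x\in B$, so that $|U|\le2\delta u|B|$. Let $N$ count the rooks in $U$.
By symmetry it suffices to bound $\nu(N>|B|/20)$.

A rook $(x,y)\in U$ is inverted with at least $(1-\delta)u_x$ rooks
$(x',y')$ in later rows. At least $u/2$ of them have $x'\notin B$ and
$(x,y')\notin U$, and switching with any of these lowers $N$ by one. A
given placement results from at most $|U|$ such switches. Let
$\nu_t=\nu(N=t)$, and let $\D_t$ be the part of $\D(f)$ due to the
placements with $N=t$. Summing the inequality
$f(\pi)\le2f(\sigma)+2(\sqrt{f(\pi)}-\sqrt{f(\sigma)})^2$ over these
switches gives
\[
\tfrac12tu\,\nu_t\le4\delta u|B|\,\nu_{t-1}+2\D_t .
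\]
For $t\ge|B|/40$ it follows that $\nu_t\le\nu_{t-1}/4+C\D_t/|B|$. We
conclude by iterating and summing, since $4^{-|B|/40}\le\eta$.
\end{proof}

A vertex of $\Gamma$ is \emph{smooth} if both its edges are smooth.

\begin{lem}\label{lem:run}
Fix $\pi$. With probability at least $1-\eta$ over $\pi'$, among any $R$
consecutive rows of a cycle of $\Gamma$ there is one which is smooth, or
whose bundle is small or spoiled by $\pi$. The same holds for columns.
\end{lem}

\begin{proof}
Condition on at most $R+1$ blue rooks, and consider a row $x$ which they
do not cover. If $x$ has a rough cell among its last $\delta u_x$ cells,
then $u_x\ge1/\delta$. A rook in that cell can be switched with at least
$u_x/2$ unconditioned rooks, and all the resulting placements are
distinct. So the cell has probability at most $2/u_x$. Consequently any
uncovered line has a rough blue rook with probability at most $4\delta$.

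Now start at a column and follow its cycle, beginning with the blue edge
and revealing the blue edges one at a time. A step \emph{fails} if it
reaches a row with none of the stated properties. Then either its blue
edge is rough, or that edge is smooth and ends at one of the at most
$|B|/10$ rows with a rough red rook in a bundle $B$ that is neither small
nor spoiled.

In the second case, condition on the new edge as well. The expected
number of rows of $B$ whose blue rook is revealed or rough is at most
$R+1+4\delta|B|\le|B|/100$. So, except with probability $1/50$, at least
$|B|/2$ rows of $B$ have an unrevealed smooth blue rook. The new edge can
be switched with any of these rooks. Each resulting placement arises in
at most $|B|/10$ ways. Thus each of the first $R$ steps fails with
conditional probability at most $4\delta+1/50+1/5<1/2$, and a union bound
over the starting column finishes the proof.
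\end{proof}

\subsection{Junctions and involutions}
We attach to $\Gamma$ a set of pairs of vertices, called
\emph{junctions}, by a rule that ignores the colors. The rule acts
recursively on paths called \emph{loops}. The initial loops are the
cycles of $\Gamma$, each opened at its smallest row. A loop whose two
ends are rows is treated as follows.
\begin{itemize}
\item[(1)] If it contains only one column, do nothing. Otherwise its
smallest column $c_0$ and its largest column $c_1$ cut it into two end
segments and a middle segment. Read each end segment towards the end of
the loop, and read the middle segment from $c_0$ to $c_1$.
\item[(2)] Call \emph{eligible} the interior smooth rows of the end
segments and the interior smooth columns of the middle segment.
\item[(3)] Scan each segment. On reaching an eligible vertex $v$, let
$v^*$ be the last eligible vertex of the segment that lies in the bundle
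of $v$. If $v^*\ne v$, declare $\{v,v^*\}$ a junction and the subpath from
$v$ to $v^*$ a new loop. Resume the scan after $v^*$.
\end{itemize}
For a loop whose ends are columns, exchange the roles of rows and
columns.

A junction $\{v,v^*\}$ meets two \emph{inner} edges, which belong to the
new loop, and two \emph{outer} edges. All four are smooth. Their other
endpoints are not ends of loops, are not eligible, and are not skipped by
the scan of the loop concerned. So junctions are disjoint, and no edge
has two junction vertices. A \emph{twist} exchanges the endpoints $v$ and
$v^*$ of the two inner edges, or those of the two outer edges.

\begin{lem}\label{lem:twist}
A twist does not change the set of junctions.
\end{lem}

\begin{proof}
A twist reverses the subpath from $v$ to $v^*$, either with or without
its two ends. It preserves the smoothness of every vertex. In each
enclosing loop it only permutes the vertices of a subpath which the scan
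skips, and the ends of that subpath remain eligible and in the same
bundle. So the scan makes the same jumps. In the loop from $v$ to $v^*$,
steps (1)--(3) depend neither on the direction of the loop nor on the
names of its ends. All other loops are unchanged.
\end{proof}

For a set of edges $M$, let $J(M)$ be obtained by replacing each junction
vertex with the other vertex of its junction. Then $\pi''=J(\pi')$ is a
placement. Put $\Gamma''=\pi+\pi''$. At each junction, one inner edge and
one outer edge of $\Gamma$ are blue. So in $\Gamma''$ the two inner edges
meet at one vertex, and the two outer edges meet at the other. Hence
$\Gamma''$ has one cycle for each loop. We call these cycles the
\emph{pieces}. They have the following two properties.
\begin{itemize}
\item[(P1)] Choose one edge of $\Gamma''$ at each junction vertex and
apply $J$ to the chosen edges. The result differs from $\Gamma$ by
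twists, so it has the same junctions.
\item[(P2)] Up to transposition, a piece of length greater than $2$
consists of two arcs $P$ and $Q$ from its smallest to its largest column,
and each of its junction vertices is a row of $P$ or an interior column
of $Q$.
\end{itemize}

We now define two operations on $(\pi,\pi')$. The \emph{flip} of a piece
$Z$ exchanges the two colors on $Z$ in $\Gamma''$, and then applies $J$
to the blue edges. We denote the new red placement by $\pi^Z$. The
\emph{swap} of a junction $\{v,v^*\}$ exchanges $v$ and $v^*$ in both
$\pi$ and $\pi'$. It changes $\pi$ by one switch. By (P1) and
Lemma~\ref{lem:twist}, both operations preserve the junctions, and they
preserve the pieces up to the names of junction vertices. They are
therefore commuting involutions, and each edge can be followed through
them.

Let $\ell=12R(V+V/\delta+2)\lesssim1$. A piece is \emph{short} if its
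length is at most $\ell$. Let $W$ be the total length of the other
pieces. In a piece, each of the three segments retains at most one
eligible vertex from each bundle, and between these vertices it follows
$\Gamma$. On the event of Lemma~\ref{lem:run}, a piece with $s$ vertices
in bundles spoiled by $\pi$ thus has length at most $\ell/2+6Rs$. If it
is not short, its length is at most $12Rs$. By Lemma~\ref{lem:spoil},
\begin{equation}\label{eq:W}
\E_\nu W\lesssim\D(f)+\eta .
\end{equation}

For a cell $z=(x,y)$, let $N_z(\pi)$ be the number of rooks of $\pi$ in
the rectangle $\{(i,j):(i,y),(x,j)\in T\}$. Switching $z$ with such a
rook, or doing nothing if that rook is $z$, is an injective operation.
Hence
\begin{equation}\label{eq:N}
\sum_{\sigma\in\Omega:\ z\in\sigma}N_z(\sigma)\le|\Omega| .
\end{equation}

\begin{lem}\label{lem:xi}
Let $\Xi=\max_z\bigl(N_z(\pi)-3N_z(\pi')-2\ell\lambda^3\bigr)^+$. Then
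\[
\E_\nu\Xi\lesssim\Ent f+\D(f)+\eta .
\]
\end{lem}

\begin{proof}
Fix $z$. Give an edge $e$ of $\Gamma$ the value $Y_e=1$ if it is red and
in the rectangle of $z$, the value $Y_e=-3$ if it is blue and in this
rectangle, and the value $0$ otherwise. Let $Y^z$ be the sum of the $Y_e$
over the edges of short pieces. Then $N_z(\pi)-3N_z(\pi')\le Y^z+W$.

Perform each flip and each swap independently with probability $1/2$.
This preserves $\mu\otimes\mu$. Each $Y_e$ is then equally likely to be
$1$ or $-3$, so $e^{Y_e/2}$ has mean at most $1$. Each coin affects at
most $\ell$ terms of $Y^z$. Finner's inequality \cite{Fi} says that
$\E\prod_eG_e\le\prod_e(\E G_e^\ell)^{1/\ell}$ for nonnegative functions
$G_e$ of independent variables, each variable affecting at most $\ell$ of
them. It gives $\E e^{Y^z/2\ell}\le1$. So
$\Xi_0=(\max_zY^z-2\ell\lambda^3)^+$ satisfies
$\E e^{\Xi_0/2\ell}\le1+\eta$. The variational formula for entropy then
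gives $\E_\nu\Xi_0\le2\ell(\Ent f+\eta)$. Since $\Xi\le\Xi_0+W$, the
result follows from \eqref{eq:W}.
\end{proof}

\subsection{Flipping a piece by switches}
Consider a piece as in (P2), with arcs $P=(p_0,\ldots,p_r)$ and
$Q=(q_0,\ldots,q_s)$. Thus $p_0=q_0$ and $p_r=q_s$ are its extreme
columns, and the vertices of odd index are rows. The next lemma is a form
of the mountain climbing argument of \cite{DJM}.

\begin{lem}\label{lem:climb}
There is a path from $(1,0)$ to $(r-1,s)$ in $[0,r]\times[0,s]$, with
steps $(\pm1,\pm1)$, such that $p_\alpha$ and $q_\beta$ are adjacent in
$T$ at each of its points $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Say that row $x$ is before column $y$ if $y>b_x$, and that column $y$ is
before row $x$ if $y<a_x$. The points with $\alpha+\beta$ odd, joined by
the steps $(\pm1,\pm1)$, form a plane graph with square faces. Label such
a point $0$ if $p_\alpha$ and $q_\beta$ are adjacent, $-$ if $p_\alpha$
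is before $q_\beta$, and $+$ if $q_\beta$ is before $p_\alpha$.

No face carries both signs. Opposite signs at adjacent points would give
cells $(x,y)$, $(x',y')$ with $y'>b_x$ and $y>b_{x'}$, or with $y'<a_x$
and $y<a_{x'}$, which is absurd. Opposite signs at opposite corners would
give two parallel lines, one extending strictly beyond the other at both
ends, which monotonicity forbids.

Since $p_0$ and $p_r$ are the extreme columns, there is no $+$ where
$\alpha\le1$ or $\beta\ge s-1$, and no $-$ where $\beta\le1$ or
$\alpha\ge r-1$. These two sets contain the two sides of the outer
boundary between $(1,0)$ and $(r-1,s)$. If the required path did not
exist, planar duality would give a sequence of nonzero points from one
side to the other, with consecutive points on a common bounded face. The
sign would be constant along this sequence, a contradiction.
\end{proof}

For a piece $Z$, put $\Delta_Z=\sqrt{f(\pi)}-\sqrt{f(\pi^Z)}$ and
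\[
w_Z=\max\Bigl(1,\ \max_z\frac{N_z(\pi)+\ell}{N_z(\pi')+1}\Bigr),
\]
where $z$ ranges over the cells whose row lies on $Z$.

\begin{lem}\label{lem:flux}
We have $\displaystyle\E\sum_{Z\text{ short}}\Delta_Z^2/w_Z\lesssim\D(f)$.
\end{lem}

\begin{proof}
Pieces of length $2$ contribute nothing. By transposition it is enough to
treat the pieces described in (P2). Fix a self-avoiding path as in
Lemma~\ref{lem:climb}. Every other point of it gives a cell $(i,j)$,
called the \emph{chord}, with $i$ a row of $P$ and $j$ a column of $Q$.
To this chord we associate the placement which agrees with $\pi$ outside
$Z$, contains $(i,j)$, and matches the other vertices of $Z$ along $Z$.
The first and last of these placements are $\pi$ and $\pi^Z$, in some
order.

Let $(i,j)$ and $(i',j')$ be successive chords, and let $\sigma$ be the
placement of $(i,j)$. The point between them gives a cell $z=(x,y)$. Here
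$y$ is a column of $P$ next to $i$ and $i'$, and $x$ is a row of $Q$ next
to $j$ and $j'$. We pass to the next placement as follows.
\begin{itemize}
\item If $j'=j$, switch $(i,j)$ and $(i',y)$.
\item If $i'=i$, switch $(i,j)$ and $(x,j')$.
\item Otherwise, first switch $(i',y)$ and $(x,j')$. This gives a
placement $\widehat\sigma$ containing $z$ and both chords. Then switch
$(i,j)$ and $z$.
\end{itemize}
In all we use at most $2\ell^2$ switches. By the Cauchy--Schwarz
inequality, it suffices to prove the following: for a fixed pair of
placements differing by a switch, the sum of $1/w_Z$ over all uses of
this switch by triples $(\pi,\pi',Z)$ is $\lesssim|\Omega|$.

To encode a use, define the multiset of edges
\[
\sigma''=\Gamma''-\bigl(\sigma-(i,j)\bigr)-(i,y)-(x,j)+z .
\]
It is a placement. By (P2), \emph{neither $x$ nor $y$ is a junction
vertex}. Therefore $\sigma'=J(\sigma'')$ is a placement, and it contains
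$z$. By (P1), the multigraph
\[
\bigl(\sigma-(i,j)\bigr)+(\sigma'-z)+(i,y)+(x,j)
\]
has the same junctions as $\Gamma$. So $\sigma$, $\sigma'$, $i$, $j$, $x$
and $y$ determine $J$, then $\sigma''$, $\Gamma''$ and $Z$. They thus
determine $(\pi,\pi')$ up to the two colorings of $Z$.

In the first two cases, the switch determines $\sigma$, $i$, $j$ and one
of $x,y$, up to a bounded number of choices. The other of $x,y$ is its
partner in $\sigma'$. So there are at most $C|\Omega|$ such uses.

In the third case, the switch determines $\widehat\sigma$, $z$ and one of
the two chords, up to a bounded number of choices. The other chord is one
of $N_z(\widehat\sigma)$ rooks. Now $\widehat\sigma$ and $\sigma'$ differ
from $\pi$ and $\pi'$, respectively, in at most $\ell$ rooks. Hence
\[
w_Z\ge\frac{N_z(\widehat\sigma)}{(\ell+2)N_z(\sigma')} .
\]
The sum of $1/w_Z$ over these uses is therefore at most
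$C\ell\sum_{\sigma'\ni z}N_z(\sigma')$, and \eqref{eq:N} completes the
proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:few}}
We first remove the weights. Put $n_x=1+\min_yN_{(x,y)}(\pi')$, the
minimum being over the cells of row $x$. Suppose that the bundle $B$ of
$x$ is neither small nor spoiled by $\pi'$. If $(x,y)$ is smooth, then
$N_{(x,y)}(\pi')$ counts all the smooth blue rooks in $B$. If it is
rough, then $(x,y)$ is inverted with at least $|x-y|-1\ge|B|$ blue rooks.
In both cases $n_x\ge|B|/2$. By Lemma~\ref{lem:spoil} with $f=1$, we get
$\sum_x1/n_x\lesssim1$ with probability at least $1-\eta$ over $\pi'$.

Let $M=3+\ell+2\ell\lambda^3$. Then $w_Z\le M+\Xi/n_x$ for some row $x$
of $Z$, and so
\[
\sum_{Z:\ w_Z>2M}w_Z\le2\,\Xi\sum_x1/n_x .
\]
Let $S=\E\sum_{Z\text{ short}}\Delta_Z^2$. As flips are involutions,
$S=2\E\sum_{Z\text{ short}}(\Delta_Z^+)^2$. Let $\theta\ge1$. If
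$w_Z\le2M$, we use $\Delta_Z^2\le2M\Delta_Z^2/w_Z$. Otherwise we use
\[
(\Delta_Z^+)^2\le\Delta_Z^+\sqrt{f(\pi)}
\le\theta\Delta_Z^2/w_Z+w_Zf(\pi)/\theta .
\]
Lemmas~\ref{lem:xi} and~\ref{lem:flux} now give
\begin{equation}\label{eq:S}
S\lesssim\theta\,\D(f)+\theta^{-1}\Ent f+\eta .
\end{equation}

Next fix a row $x$, and let $e$ be its blue edge in $\Gamma$. Flip the
piece containing $J(e)$, and then, if $e$ has a junction vertex, swap
that junction. Call the result $(\tilde\pi,\tilde\pi')$. By construction
$\tilde\pi(x)=\pi'(x)$. The red edge of $\tilde\pi$ in row $x$ tells us
which swap and which flip to undo, so this map is a bijection of
$\Omega\times\Omega$. Thus, given $\pi'(x)=y$, the placement $\pi$ has
law $\mu$, and $\tilde\pi$ has law $\mu$ conditioned on the rook $(x,y)$.
Writing $F_x=\E[f\mid\pi(x)]$, the triangle inequality in $L^2$ gives
\[
\E\bigl(\sqrt{F_x}-1\bigr)^2
\le\E\bigl(\sqrt{f(\pi)}-\sqrt{f(\tilde\pi)}\bigr)^2 .
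\]

Separate the flip from the swap, and sum over $x$. A piece $Z$ is flipped
for $|Z|/2$ rows $x$. If it is not short, we use
$\Delta_Z^2\le f(\pi)+f(\pi^Z)$. The swap is a switch of the uniform
placement $\tilde\pi$ which involves row $x$. Hence
\[
\sum_x\E\bigl(\sqrt{F_x}-1\bigr)^2\le\ell S+2\E_\nu W+4\D(f).
\]
Finally, $t\log t-t+1\le C(1+\log^+t)(\sqrt t-1)^2$ for $t\ge0$, and
$\log^+F_x\lesssim1$ by Lemma~\ref{lem:rare}. With \eqref{eq:W} and
\eqref{eq:S}, this gives
\[
\sum_x\Ent F_x\le\lambda^{C}\bigl(\theta\,\D(f)+\theta^{-1}\Ent f\bigr)+\eta,
\]
where $C$ does not depend on $\theta$. It remains to take
$\theta=\lambda^C$.\qed

\section{Boards with many gaps}

We prove Proposition~\ref{prop:many}. Let $r$ be the first row adjacent
to column $l+1$. The open interval $K=(b_k,r)$ contains at least
$\lambda^8-2$ disjoint upper gaps. Let $\bx\subseteq[1,b_k]$ have $k$
elements, and let $\by\subseteq[r,m]$ have $m-l$ elements. We denote by
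$\per(\bx,\by)$ the number of perfect matchings in $T$ between the rows
$(k,m]\setminus\by$ and the columns $[1,l]\setminus\bx$.

For counting purposes, complete such a matching to a permutation of $[m]$
by fictitious rooks, which match the rows $\le k$ to $\bx$ and the
columns $>l$ to $\by$. Both lines of a fictitious rook lie on the same
side of $K$. These rooks are never switched below, and
Lemma~\ref{lem:help} remains valid for $(p,p']\subseteq K$.

\begin{lem}\label{lem:cross}
Suppose that $\bx'$ and $\by'$ are obtained from $\bx$ and $\by$ by
changing one element each. Put
\[
M_1=\per(\bx,\by)\per(\bx',\by'),\qquad
M_2=\per(\bx,\by')\per(\bx',\by).
\]
Then $|M_1-M_2|\le\eta(M_1+M_2)$.
\end{lem}

We first check that this implies the proposition. Let $\bx_0=[1,k]$ and
$\by_0=(l,m]$. Replacing an element $>k$ of $\bx$ by a missing element
$\le k$ cannot decrease $\per(\bx,\by)$, because the column gained is
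adjacent to every row $>k$ that is adjacent to the column lost. The same
holds for $\by$. Join $\bx$ to $\bx_0$ and $\by$ to $\by_0$ by such
replacements. This gives a grid of pairs with at most $n^2$ squares.

If $\per(\bx,\by_0)$ or $\per(\bx_0,\by)$ vanishes, so does
$\per(\bx,\by)$. Otherwise the values along two sides of the grid are
positive, and we apply Lemma~\ref{lem:cross} one square at a time. In
both cases,
\[
\per(\bx,\by)=(1\pm\eta)\,
\frac{\per(\bx,\by_0)\per(\bx_0,\by)}{\per(\bx_0,\by_0)} .
\]
The law of $(X,Y)$ is proportional to $\per(\bx,\by)$, where $\bx$ is the
set of columns of $X$ and $\by$ is the set of rows of $Y$. So
Proposition~\ref{prop:many} follows.

\subsection{Hubs}
A \emph{hub} is a free interval $H\subseteq K$, of size $w$ say, such
that each of $[\min H-2w,\min H]$ and $[\max H+1,\max H+2w+1]$ contains a
gap.

To find hubs, cut $K$ greedily from the left into maximal free intervals,
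called blocks. A stretch containing $2\lambda+6$ disjoint gaps contains
$2\lambda+5$ consecutive blocks. Start from the middle one, and move to a
neighboring block as long as one is more than twice as large. This stops
within $\lambda$ moves, and it stops at a hub. We can therefore choose
hubs $H_1<\cdots<H_h$, with $h\ge\lambda^4/11$, such that there are
$9\lambda^4$ disjoint upper gaps between any two consecutive hubs.

An edge is \emph{overlong} if, for some $s$, it has one end $\le\max H_s$
and the other end $\ge\min H_{s+1}$. Since there are upper gaps in
between, its smaller end is a column. Let $y\le p$ be a column, and apply
Lemma~\ref{lem:help} with $M=9$. If the partner of $y$ exceeds $p'$, then
at least $6s$ switches bring this partner into $I$, and each result
arises in at most $3s$ ways. So, in a uniform matching, the partner of
$y$ is at most half as likely to exceed $p'$ as to exceed $p$. Repeating
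this $\lambda^3$ times, we see that
\begin{equation}\label{eq:over}
\text{an overlong edge is present with probability at most }\eta .
\end{equation}

\begin{lem}\label{lem:hub}
Let $H$ be a hub of size $w$. Consider a uniform matching counted by
$\per(\bx,\by)$, conditioned on any set of rooks whose lines are all
smaller than $\min H$.
\begin{itemize}
\item[(a)] With probability at least $c(w)>0$, no rook has one line
$\le\max H$ and the other line $>\max H$.
\item[(b)] Suppose that $w$ exceeds an absolute constant, and condition
on at most two more rooks. Let $I\subseteq H$ be an interval with
$|I|\ge w/100$. Then any uncovered line in the middle third of $I$ has
its partner in $I$ with probability at least $c$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the rooks whose two lines are $\le\max H$ and are both adjacent
to lines $\ge\min H$. There are at most $3w$ of them: the gap on the left
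of $H$ confines their rows to $(\min H-2w,\max H]$ if it is an upper gap,
and their columns if it is a lower gap. Likewise, at most $3w$ rooks have
both lines $\ge\min H$ and both adjacent to lines $\le\max H$.

(a) The rooks in question lie in equal numbers above and below the
diagonal. By the gap on the right of $H$, this number is at most $2w$.
Switch them in inverted pairs. By the first paragraph, each switch can be
undone in at most $9w^2$ ways, which proves (a).

(b) By symmetry, consider a row $i$ whose partner is smaller than
$\min I$. At least $|I|/3$ rooks have row $<i$ and column $\ge\min I$,
and all of them are inverted with the rook of row $i$. If at least
$|I|/6$ of them have their column in $I$, then $cw$ switches bring the
partner of $i$ into $I$. Otherwise $cw$ switches move this partner beyond
$\max I$. In that case at least $5|I|/6$ columns of $I$ are matched to
rows $>i$, so $cw$ further switches bring the partner into $I$. By the
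first paragraph, each of these switches can be undone in at most $3w$
ways. The claim follows by double counting.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cross}}
We may assume that $M_1+M_2>0$. Choose uniformly one of the $M_1+M_2$
pairs of matchings. The matching that avoids $\bx$ is red and the other
is blue. Their uncolored union is the \emph{overlay}. It has two columns
and two rows of degree one, and its other vertices have degree two.
Conversely, every multigraph in $T$ with these degrees is the overlay of
$2^\kappa$ or $2^{\kappa+1}$ pairs, where $\kappa$ is its number of
cycles of length greater than $2$. In particular, switching any two edges
of an overlay within $T$ changes its probability by a factor at most $8$.

The two \emph{trails} are the paths of the overlay read from the two
columns of degree one. If these columns are joined to each other, the
overlay contributes equally to $M_1$ and $M_2$. Otherwise both trails end
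at rows beyond $K$. The overlay then contributes $2^\kappa$ to one of
$M_1$ and $M_2$, according to the way in which the ends are paired.

A trail \emph{hits} a hub $H$ if it steps from a row of $H$ to a column
of $H$ before visiting any vertex beyond $H$. It \emph{misses} $H$ if it
goes beyond $H$ without hitting it.

Suppose that both trails end at rows and both hit some hub. Take the
first such hub $H$, and switch the edges by which the trails first hit
it. This is possible because $H$ is free. As in the involution of Gessel
and Viennot \cite{GV}, this exchanges the tails of the trails. It
preserves $\kappa$ and the choice of $H$, and it is an involution. So
these overlays cancel in $M_1-M_2$.

Let $F_s$ be the event that, for each $t\le s$, both trails go beyond
$H_t$, at least one of them misses $H_t$, and, if $t<h$, their first
vertices beyond $H_t$ are smaller than $\min H_{t+1}$. By
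\eqref{eq:over}, it suffices to prove that $F_h$ has probability at most
$\eta$. As $h\ge\lambda^4/11$, this will follow from
\begin{equation}\label{eq:step}
\Pr(F_s\mid F_{s-1})\le1-c .
\end{equation}

Put $H=H_s$ and $w=|H|$. Condition on the \emph{history}, that is, on the
two trails up to their first vertices beyond $H_{s-1}$; it is empty if
$s=1$. The history determines whether $F_{s-1}$ holds, and we assume that
it does. If we also condition on which of the two products was chosen,
the red and blue matchings are independent, and Lemma~\ref{lem:hub}
applies to both. If $w$ is bounded, part (a) shows that with probability
at least $c$ no trail goes beyond $H$. So we may assume that $w$ is
large.

Call an edge $(i,j)$ of the overlay a \emph{track} if it is not doubled
and it lies in a walk $j',i,j,i',j''$ along four consecutive edges, all
of whose vertices are in $H$. We claim that
\begin{equation}\label{eq:tracks}
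\text{with probability at least $c$ there are at least $cw$ tracks.}
\end{equation}
Let $I_0=H$ and let $I_{t+1}$ be the middle third of $I_t$. From a column
$j'\in I_4$, follow a red, a blue, a red and a blue edge. By
Lemma~\ref{lem:hub}(b), with probability at least $c$ we either find a
doubled edge in $H\times H$, or pass through $I_3,I_2,I_1,I_0$ and find a
track. Distinct columns $j'$ give distinct edges.

Let $d$ be the number of doubled edges in $H\times H$. Switching the red
copies of two of them creates a $4$-cycle in $H\times H$, and an overlay
has at most $w/2$ such cycles. So $\binom d2$ has mean at most $w/2$, and
$d$ has mean $O(\sqrt w)$. The number of tracks thus has mean at least
$cw$. Since it is at most $2w$, we obtain \eqref{eq:tracks}.

Now take an overlay with at least $cw$ tracks in which some trail misses
$H$. Before going beyond $H$, this trail visits no end of a track, since
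otherwise it would hit $H$. Let $(i,j)$ be a track, and let $e$ be the
first edge of the trail that leads to a row $>i$ or to a column $>j$.
Then $e$ and $(i,j)$ are inverted, and $e$ is not part of the history.
Switch these two edges. The trail now continues either with $j,i',j''$ or
with $i,j'$, so it hits $H$.

The other trail uses at most two tracks up to the moment when it hits or
goes beyond $H$. We exclude these tracks, so that this part of the other
trail is unchanged. There remain $cw$ choices. Conversely, the operation
can be undone in at most $Cw$ ways: one new edge is among the last three
edges of the trail up to its first hit, and the other new edge has an end
in $H$.

The operation destroys only a bounded number of tracks. So we can repeat
it if the other trail also misses $H$. In this way we reach overlays with
the same history in which both trails hit $H$. Double counting gives,
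conditionally on the history,
\[
\Pr(F_s\text{ and there are at least $cw$ tracks})\le C\Pr(\text{not }F_s).
\]
Together with \eqref{eq:tracks}, this proves \eqref{eq:step}.\qed

\section{Application: the mixing time of the switch chain}

We prove Theorem~\ref{thm:mix}. The chain is symmetric, and it performs
each legal switch with probability $2/n^2$. Its Dirichlet form at
$\sqrt f$ is therefore $\D(f)/n^2$. By Theorem~\ref{thm:lsi}, its
logarithmic Sobolev constant $\alpha$ satisfies
$1/\alpha\le Cn^2(\log n)^C$.

Diaconis and Saloff-Coste \cite{DS} showed that a reversible chain with
uniform stationary measure, run in continuous time from any state, is
within $L^2$ distance $\varepsilon/2$ of equilibrium at time
\[
C\alpha^{-1}\bigl(\log\log(3|\Omega|)+\log(1/\varepsilon)\bigr).
\]
Here $|\Omega|\le n!$.

To pass to discrete time, expand the squared $L^2$ distance in
eigenfunctions. An eigenvalue $\beta\ge0$ satisfies
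$\beta^{2t}\le e^{-2t(1-\beta)}$, so it contributes no more than in
continuous time. The chain stays put with probability at least $1/n$, so
every eigenvalue is at least $-1+2/n$. The negative eigenvalues thus
contribute at most $(1-2/n)^{2t}n!$ in total. This is less than
$\varepsilon^2/2$ when $t\ge Cn^2\log n\log(1/\varepsilon)$, and the
upper bound follows.

For the lower bound, take $\lfloor n/2\rfloor$ disjoint $2\times2$
squares along the diagonal, with one more cell if $n$ is odd. Start from
the identity. After $cn^2\log n$ steps, with $c$ small, at least
$n^{2/3}$ squares have never been switched, with probability tending to
$1$. The number of squares in their initial state then exceeds its
stationary mean by much more than its standard deviation, which is
$O(\sqrt n)$. Hence $t_{\rm mix}(1/4)\ge cn^2\log n$.\qed

\section{Concluding remarks}

\subsection{}
The logarithmic factor in Theorem~\ref{thm:lsi} cannot be replaced by a
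constant.

\begin{prop}
For any $n\ge3$, there are a board of size $n$ and a nonconstant $f\ge0$
such that $\Ent f=\frac12(\log n)\,\D(f)$.
\end{prop}

\begin{proof}
Take the rows $[1,2],[1,n],[2,n],\ldots,[2,n]$, and let $f$ be the
indicator of $\pi(1)=2$. This event forces $\pi(2)=1$. It contains
$(n-2)!$ placements and its complement contains $(n-1)!$, so it has
probability $1/n$. From each of its placements exactly one switch leaves
it. Thus $\Ent f=(\log n)/n$ and $\D(f)=2/n$.
\end{proof}

So the argument of Section~5 cannot give a general bound below
$n^2\log^2n$, and the following question remains open.

\begin{problem}
Is $t_{\rm mix}(1/4)=O(n^2\log n)$ for all boards of size $n$?
\end{problem}

\subsection{}
Monotonicity cannot be weakened to the requirement that all rows and all
columns be intervals. The exponentially slow examples of Matthews
\cite{Ma} and Blumberg \cite{Bl1} satisfy this weaker condition.

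\end{document}
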